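\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\GD}{\mathcal{G}_D}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Li-Yau inequality on graphs with optimal dimension\\ under the classical Bakry-\'Emery condition}
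\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Li-Yau inequality $-\Delta^\psi u\le \frac d{2t}$, for large $t$, for all positive solutions to the heat equation on graphs with degrees at most $D$ and non-negative Bakry-\'Emery curvature. Here $\psi$ is a concave function which equals the logarithm near $1$, and $d$ is any number larger than $\lfloor D/2\rfloor$. This range of $d$ is optimal. We assume neither a non-linear curvature condition nor a dimension bound. The logarithmic inequality itself holds at all times if the initial gradient is small, and it holds for the heat kernel at large times up to distances proportional to the time. We also show that $\psi$ cannot be replaced by the logarithm or by the square root, even under a finite dimension bound. As an application, we obtain a Harnack inequality with asymptotically optimal exponent and Gaussian constant.
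\end{abstract}

\tableofcontents

\section{Introduction}

The inequality
\begin{equation}\label{LY}
-\Delta\log u\le \frac d{2t}
\end{equation}
for positive solutions to the heat equation on a $d$-dimensional manifold with non-negative Ricci curvature dates from 1986 (cf.\ \cite{LY}). Bakry and Ledoux later derived it for diffusion operators from the condition $CD(d,0)$ of Bakry and \'Emery (cf.\ \cite{BE,BL}). These proofs need the chain rule. On graphs, its absence has been handled by changing the curvature condition, the equation, or the inequality.

The curvature condition was changed first. In 2013, Bauer, Horn, Lin, Lippner, Mangoubi and Yau obtained a square root version of \eqref{LY} from an exponential curvature condition (cf.\ \cite{BHLLMY}). In 2014, M\"unch attached a non-linear Laplacian $\Delta^\psi$ and a condition $CD\psi$ to each function $\psi$, and he proved for finite graphs
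\begin{equation}\label{Mu}
CD\psi(d,0)\Longrightarrow -\Delta^\psi u\le\frac d{2t}
\end{equation}
(cf.\ \cite{M14}). The choices $\psi=\log$ and $\psi=\sqrt{\cdot}$ give \eqref{LY} and the inequality of \cite{BHLLMY}. On manifolds, every $\psi$ with $\psi'(1)=1=-\psi''(1)$ gives exactly \eqref{LY}. He also showed that $CD\log(d,0)$ implies $CD(d,0)$, and that it holds on Ricci-flat graphs of degree $D$ with $d\approx 1.26D$. For further results under non-linear conditions, see \cite{DKZ,Zhang}.

In 2019, M\"unch asked whether the classical condition suffices. He proved that it does for the modified equation $\partial_tv=\Delta v+\Gamma(v)$ with small initial gradient (cf.\ \cite{M19}). This was extended to infinite graphs in \cite{RP}, and to the dimension-free condition $CD(\infty,0)$ by Guo, Huang and Huang, who also proved volume doubling and a Poincar\'e inequality (cf.\ \cite{GHH}).

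In 2026, Ding, Liu and Zhou treated the linear heat equation. For graphs of bounded geometry, they showed
\begin{equation}\label{DLZ}
CD(\infty,0)\Longrightarrow \Gamma(\log u)-\alpha\,\partial_t\log u\le\frac{C\alpha}t\qquad(\alpha\ge\alpha_0)
\end{equation}
with unspecified constants $\alpha_0>1$ and $C$ (cf.\ \cite[Theorem 1.3]{DLZ}). Inequality \eqref{LY} corresponds to $\alpha=1$ and $C=d/2$.

In this article, we reach these values under the classical condition. Let $G$ be a finite or infinite graph with degrees at most $D$, and assume
\begin{equation}\label{H}
CD(\infty,0)\ \text{ and }\ d>\lfloor D/2\rfloor,\qquad\text{or}\qquad CD(d,0).
\end{equation}
Let $\psi_\delta$ be the logarithm on $[e^{-\delta},e^\delta]$, continued by its tangent lines. With positive constants $\eps,\delta,t_0$ depending only on $D$ and $d$, we prove in Section~\ref{SLY} that
\begin{align}
-\Delta\log P_tf&\le \frac d{2t}&&\text{for all $t>0$, if $\log f$ is $\eps$-Lipschitz,}\label{R1}\\
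-\Delta\log p_t(\cdot,y)(x)&\le \frac d{2t}&&\text{for $t\ge t_0$ and $\dist(x,y)\le\eps t$,}\label{R2}\\
-\Delta^{\psi_\delta}u&\le \frac d{2t}&&\text{for $t\ge t_0$ and all positive solutions $u$.}\label{R3}
\end{align}
Here $P_t$ is the heat semigroup and $p_t$ is its kernel. In Section~\ref{SHarnack}, we integrate \eqref{R3} to a Harnack inequality with the constants $d/2$ and $1/4$ known from manifolds, up to an arbitrarily small loss in the latter.

The restrictions in \eqref{R3} are necessary (cf.\ Section~\ref{SEx}). It fails for $d=\lfloor D/2\rfloor$, and under $CD(d,0)$ it can fail for small $t$. Moreover, we construct a graph of bounded degree which satisfies $CD(n,0)$ with $n<\infty$, but on which the conclusion of \eqref{Mu} fails for every $d$, both for $\psi=\log$ and for $\psi=\sqrt\cdot$. So the answer to the question in \cite{M19} is yes for small gradients and no in general.

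The main idea is that functions whose $\Gamma_2$ vanishes on a large ball are rigid. This lets us bound the error in the chain rule by a small multiple of $\Gamma_2$ at nearby vertices. It also yields a dimension bound which holds on average. We use compactness at several places. For this reason $\eps,\delta,t_0$ are not explicit and, in contrast to \cite{DLZ}, our graphs are unweighted.

\section{Basics}

All graphs $G=(V,E)$ are simple and connected. We write $\dist$ for the path metric, $B_r(x)$ for closed balls, and $\Lip f:=\sup_{x\sim y}|f(y)-f(x)|$.

\begin{defn}[$\Gamma$-calculus]
Put $\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))$ and
\begin{align*}
2\Gamma(f,g)&:=\Delta(fg)-f\Delta g-g\Delta f,\\
2\Gamma_2(f,g)&:=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(g,\Delta f),
\end{align*}
with $\Gamma(f):=\Gamma(f,f)$ and $\Gamma_2(f):=\Gamma_2(f,f)$. For $d\in(0,\infty]$, the condition $CD(d,0)$ means $\Gamma_2(f)\ge\frac1d(\Delta f)^2$ for all $f$. For $D\ge2$, let $\GD$ be the class of graphs with degrees at most $D$ which satisfy $CD(\infty,0)$.
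\end{defn}

Until the end of Section~\ref{SHarnack}, we fix $D$ and let $G\in\GD$. The letter $C$ denotes constants depending only on $D$, and $C_r$ may also depend on $r$. \emph{Every other constant whose existence we assert depends only on $D$ and on the numerical parameters given before it, never on the graph.}

\begin{defn}[$\psi$-Laplacian, cf.\ \cite{M14}]
For $\psi\in C^1(0,\infty)$ and $f>0$, put
\[
\Delta^\psi f(x):=\sum_{y\sim x}\Big[\psi\Big(\frac{f(y)}{f(x)}\Big)-\psi(1)\Big].
\]
With $L_vg(x):=\sum_{y\sim x}e^{v(y)-v(x)}(g(y)-g(x))$, put
\[
2\Gamma_2^{\log}(e^v):=\Delta(e^{-v}\Delta e^v)-L_v\Delta v .
\]
\end{defn}

A \emph{positive solution} is a solution to $\partial_tu=\Delta u$ on $V\times[0,\infty)$ with $u_t:=u(\cdot,t)>0$ for $t>0$. Since $\Delta(ug)=g\Delta u+uL_{\log u}g$, it satisfies the key identity of \cite{M14},
\begin{equation}\label{key}
(\partial_t-\Delta)(u\Delta\log u)=2u\,\Gamma_2^{\log}(u).
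\end{equation}

The next theorem is our only substantial external input.

\begin{theorem}[Growth and Liouville property]\label{TGHH}
One has $\#B_r(x)\le C(1+r)^C$ for all $x$ and $r$. Every harmonic function on $G$ which is bounded from below is constant.
\end{theorem}

Indeed, by \cite[Theorems 1.1 and 1.3, Corollary 1.2]{GHH}, graphs in $\GD$ satisfy this growth bound, volume doubling, and a weak $L^2$-Poincar\'e inequality on balls. By \cite{HS}, the last two properties imply that positive harmonic functions are constant.

As in \cite{HM}, we use local limits. Every sequence of rooted graphs $(G_n,x_n)$ in $\GD$ has a subsequence along which, for each $r$, the rooted balls $B_r(x_n)$ are eventually isomorphic to the ball $B_r(x)$ of a limit graph. The limit belongs to $\GD$, because $\Gamma_2(\cdot)(z)$ depends only on $B_2(z)$.

Let $Q:=I+\Delta/D$, which is a symmetric Markov kernel, and let $M_t$ be a Poisson variable with mean $Dt$. The kernel of $P_t=e^{t\Delta}$ is
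\[
p_t(x,y)=\IE\big[Q^{M_t}(x,y)\big].
\]

\begin{lemma}[Basic properties of the heat kernel]\label{Lheat}\leavevmode
\begin{enumerate}[(1)]
\item $p_t(x,y)\ge e^{-Dt}t^j/j!$ for $j=\dist(x,y)$, and $p_t(x,x)\ge C^{-1}(1+t)^{-C}$.
\item $\sum_{y:\dist(x,y)\ge j}p_t(x,y)\le\exp(Dte^\theta-\theta j)$ for $\theta\ge0$ and $j\in\IR$.
\item If $A,t\ge1$, $\dist(x,y)\le At$ and $z\sim y$, then $p_t(x,z)\le C_A\,p_t(x,y)$.
\item Every positive solution satisfies $u_t=P_tu_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first bound in (1), keep only the event $M_t=j$. By Markov's inequality, $p_{t/2}(x,\cdot)$ gives mass at least $\frac12$ to $B_{Dt}(x)$. Hence $p_t(x,x)=\sum_yp_{t/2}(x,y)^2\ge1/(4\#B_{Dt}(x))$. The sum in (2) is at most $\mathbb P(M_t\ge j)\le e^{-\theta j}\IE e^{\theta M_t}$. For (3), let $K:=8D+A\log A$. Then
\[
p_t(x,z)\le D\,\IE\big[Q^{M_t+1}(x,y)\big]=\IE\Big[\frac{M_t}tQ^{M_t}(x,y)\Big]\le Kp_t(x,y)+e^{-Kt}\IE e^{2M_t},
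\]
and the last term is at most $e^{-Dt}A^{-At}\le p_t(x,y)$ by (1). For (4), the function $U=e^{Dt}u$ has $\partial_t^jU=(DQ)^jU\ge0$ for all $j$. By Bernstein's theorem on absolutely monotone functions, it equals its Taylor series at $t=0$.
\end{proof}

By (2), we may apply $P_t$ to functions of at most exponential growth and differentiate termwise.

\begin{lemma}[Small gradients]\label{Lsmall}
For every $\delta>0$, there are $\eps,\beta\in(0,1]$ and $t_1>0$ with the following properties.
\begin{enumerate}[(1)]
\item If $\Lip\log f\le\eps$, then $\Lip\log P_tf\le\delta$ for all $t\ge0$.
\item If $t\ge t_1$ and $y\in V$, then $\Lip\log\big(p_t(y,\cdot)+e^{-\beta(t+\dist(y,\cdot))}\big)\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is $\gamma>0$ such that $f>0$ and $|\Delta f|\le\gamma f$ imply $\Lip\log f\le\delta$. Otherwise, take counterexamples $f_n$ for $\gamma=1/n$, normalized to be $1$ at an endpoint of a violating edge. Their ratios along edges are at most $D+1$. So a subsequence converges locally to a non-constant positive harmonic function, which contradicts Theorem~\ref{TGHH}.

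If $D(e^\eps-1)\le\gamma$, then $f$ in (1) satisfies $|\Delta f|\le\gamma f$. This inequality is preserved by $P_t$, which proves (1).

For (2), let $Y:=|M_t/t-D|$ and $g:=e^{-\beta\dist(y,\cdot)}$. We differentiate the Poisson weights and use $Q^m(y,\cdot)\le e^{\beta m}g$ to get
\[
|\Delta p_t(y,\cdot)|\le\IE\big[YQ^{M_t}(y,\cdot)\big]\le\gamma\,p_t(y,\cdot)+\IE\big[Y1_{Y>\gamma}e^{\beta M_t}\big]g .
\]
We have $\IE Y^2=D/t$, and $\mathbb P(Y>\gamma)$ decays exponentially in $t$. By H\"older's inequality, the last expectation is at most $\frac\gamma2e^{-\beta t}$ if $\beta$ is small and $t$ is large. For small $\beta$, also $|\Delta g|\le\frac\gamma2g$. Thus $f=p_t(y,\cdot)+e^{-\beta t}g$ satisfies $|\Delta f|\le\gamma f$.
\end{proof}

\section{The $\Gamma$-calculus near affine functions}

On manifolds, the proof of \eqref{LY} uses $\Gamma_2^{\log}(e^v)=\Gamma_2(v)$ and $\Gamma_2(v)\ge\frac1d(\Delta v)^2$. This section provides a substitute for each of these facts (Theorems~\ref{Tchain} and~\ref{Tdim}). Both come from the rigidity of functions with vanishing $\Gamma_2$, which we study first.

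\subsection{Affine functions}

\begin{defn}[Affine functions]
Consider the seminorms
\[
[f]_{x,r}:=\Big(\sum_{y\in B_r(x)}\Gamma_2(f)(y)\Big)^{1/2}.
\]
We call $h$ \emph{affine on} $B_r(x)$ if $[h]_{x,r}=0$. The vector space of these functions is denoted by $\cA_r(x)$.
\end{defn}

By the Cauchy-Schwarz inequality, $h\in\cA_r(x)$ satisfies $\Gamma_2(h,g)=0$ on $B_r(x)$ for all $g$. The seminorm $[\,\cdot\,]_{x,r}$ lives on the finite-dimensional space of functions on $B_{r+2}(x)$, and there are only finitely many such balls up to isomorphism. Hence, for all $f$ and $x$, there is $h\in\cA_r(x)$ with
\begin{equation}\label{approx}
\max_{B_2(x)}|f-h|\le C_r[f]_{x,r}.
\end{equation}

We identify functions with multiplication operators and write $[S,T]=ST-TS$. Expanding the definition of $\Gamma_2$ gives the operator identity
\begin{equation}\label{comm}
4\Gamma_2(f,\cdot)=[\Delta,[\Delta,f]]-2[\Delta,(\Delta f)]+(\Delta^2f).
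\end{equation}

\begin{lemma}[Estimate of the Laplacian]\label{LLap}
One has $|\Delta f(x)|\le C[f]_{x,1}$.
\end{lemma}

\begin{proof}
In \eqref{comm}, the middle matrix is antisymmetric and the other two are symmetric. Taking the antisymmetric part and the diagonal gives
\begin{align*}
\Delta f(x)-\Delta f(y)&=\Gamma_2(f,1_y)(x)-\Gamma_2(f,1_x)(y)\qquad(y\sim x),\\
2\Delta f(x)&=\Delta^2f(x)-4\Gamma_2(f,1_x)(x).
\end{align*}
The second identity is \cite[Lemma 3.1]{GHH}. By the Cauchy-Schwarz inequality, the first gives $|\Delta^2f(x)|\le C[f]_{x,1}$, and then the second gives the claim.
\end{proof}

For a function $h$ and $j\ge1$, we write $X_jg(x):=\sum_{y\sim x}(h(y)-h(x))^jg(y)$.

\begin{proposition}[Rigidity]\label{Prig}
There is an integer $R\ge2$ such that for all $x\in V$, $h\in\cA_R(x)$, $j\ge1$ and all functions $g$:
\begin{enumerate}[(1)]
\item $X_j1$ is constant on $B_1(x)$, and it vanishes there if $j$ is odd,
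\item $\Delta X_jg(x)=X_j\Delta g(x)$,
\item $\Gamma_2(h^2/2,g)(x)=\Gamma(h,\Gamma(h,g))(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
First, assume $\Gamma_2(h)=0$ on all of $V$. Then $\Delta h=0$ by Lemma~\ref{LLap}. So $\Gamma(h)$ is harmonic, and hence constant by Theorem~\ref{TGHH}. In particular, all $X_j$ are bounded on $\ell^2(V)$. With $X_0:=\Delta$, we have $X_{j+1}=[X_j,h]$, and \eqref{comm} gives $[X_0,X_1]=0$.

We show by induction that all $X_j$ commute. Suppose that $[X_j,X_l]=0$ for $j+l\le n$, where $n\ge1$. Taking the commutator with $h$ yields $[X_{j+1},X_l]=-[X_j,X_{l+1}]$ for $j+l=n$. So all commutators with index sum $n+1$ agree up to sign with
\[
T:=[\Delta,X_{n+1}]=-[X_1,X_n].
\]
By the induction hypothesis, $T$ commutes with $\Delta$. We now use a classical fact on commutators (cf.\ \cite{Put}): one has $e^{is\Delta}X_{n+1}e^{-is\Delta}=X_{n+1}+isT$, and the left side is bounded in $s\in\IR$, so $T=0$.

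This gives (2). Consequently, $X_j1$ is harmonic and bounded, hence constant. For odd $j$, the diagonal of $[\Delta,X_j]=0$ equals $-2X_j1$, which proves (1). Since $\Delta(h^2/2)=\Gamma(h)$ is constant, \eqref{comm} gives
\[
4\Gamma_2(h^2/2,\cdot)=\tfrac12[\Delta,X_1h+hX_1]=X_1^2.
\]
This is (3), because $X_1=2\Gamma(h,\cdot)$.

Next, suppose that for every $n$ there is a counterexample $(G_n,x_n,h_n)$ with $h_n\in\cA_n(x_n)$. We pass to a local limit $(G,x)$. For fixed $l$, the restrictions of $\cA_r(x)$ to $B_l(x)$ form a decreasing sequence of finite-dimensional spaces. So they equal a space $U_l$ for all large $r$. The restriction maps $U_{l+1}\to U_l$ are onto, so each element of $U_2$ extends to a function with $\Gamma_2=0$ on all of $G$. For large $n$, the restriction of $h_n$ to $B_2(x_n)$ corresponds to an element of $U_2$. As (1)--(3) involve only this ball, they hold for $h_n$. This is a contradiction.
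\end{proof}

We fix this $R$ from now on.

\subsection{A substitute for the chain rule}

It is shown in \cite{M14} that $\Gamma_2$ is the limit of the rescaled $\Gamma_2^{\log}$ at constant functions. We need an error bound in terms of $\Gamma_2$ itself.

\begin{theorem}[Comparison of $\Gamma_2^{\log}$ and $\Gamma_2$]\label{Tchain}
Let $\Lip v\le\delta\le1$ and $w:=e^{-v}\Delta e^v$. Then for all $x\sim y$,
\begin{align}
|\Gamma_2^{\log}(e^v)(x)-\Gamma_2(v)(x)|&\le C\delta\,[v]_{x,R}^2,\label{chain}\\
|w(y)-w(x)|&\le C[v]_{x,R}.\label{gradw}
\end{align}
\end{theorem}

\begin{proof}
We may assume $v(x)=0$. Choose $h\in\cA_R(x)$ as in \eqref{approx}. Since $[v]_{x,R}\le C\delta$, both $v$ and $h$ are bounded by $C\delta$ on $B_2(x)$. By Proposition~\ref{Prig}, the function $e^{-h}\Delta e^h=\sum_{j\ge1}X_j1/j!$ is constant on $B_1(x)$. This implies \eqref{gradw}.

The error $\Phi(v):=\Gamma_2^{\log}(e^v)(x)-\Gamma_2(v)(x)$ is a smooth function of $v|_{B_2(x)}$. The expansions $w=\Delta v+\Gamma(v)+O(|v|^3)$ and $L_v\Delta v=\Delta^2v+2\Gamma(v,\Delta v)+O(|v|^3)$ show $\Phi(v)=O(|v|^3)$. So the Hessian of $\Phi$ is bounded by $C\delta$ on the segment from $h$ to $v$.

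On $B_1(x)$, we have $\Delta h=0$ and $e^{-h}\Delta e^h$ is constant. Thus $\Phi(h)=0$, and the derivative of $2\Phi$ at $h$ in direction $g$ is
\[
(\Delta L_hg-L_h\Delta g)(x)-4\Gamma_2(h,g)(x).
\]
This vanishes by Proposition~\ref{Prig}, because $L_hg=\Delta g+\sum_{j\ge1}(X_jg-gX_j1)/j!$. Taylor's formula at $h$ now gives \eqref{chain}.
\end{proof}

\subsection{An averaged curvature-dimension inequality}

\begin{defn}[Affine dimension]
Write $\nabla_xf:=(f(y)-f(x))_{y\sim x}$. For $r\ge R$, put
\[
W_r(x):=\nabla_x\cA_r(x),\qquad k_r(x):=\dim W_r(x),\qquad \dim G:=\max_xk_R(x).
\]
\end{defn}

The spaces $W_r(x)$ decrease in $r$. Proposition~\ref{Prig}(1) with $j=2$ says
\begin{equation}\label{iso}
|\nabla_yh|=|\nabla_xh|\qquad\text{for }h\in\cA_R(x),\ y\sim x.
\end{equation}
So for $y\sim x$ and $r\ge R$, the subspace $\nabla_y\cA_{r+1}(x)$ of $W_r(y)$ has dimension $k_{r+1}(x)$. In particular, $k_{r+1}(x)\le k_r(y)$.

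Let $h_1,\dots,h_m\in\cA_R(x)$ be orthonormal for $\Gamma(\cdot,\cdot)(x)$, and let $q:=\frac12\sum_ah_a^2$. We polarize Proposition~\ref{Prig}(1) for $j=2,3$. At every vertex of $B_1(x)$, the $h_a$ are then orthonormal, and the product of the increments of any three of them sums to zero over the neighbors. Hence $\Delta q=m$ and $\Gamma(h_a,q)=h_a$ on $B_1(x)$. With Proposition~\ref{Prig}(3), we obtain
\begin{equation}\label{quad}
\Gamma_2(q,g)(x)=\sum_a\Gamma(h_a,\Gamma(h_a,g))(x),\qquad\Gamma_2(q)(x)=m.
\end{equation}

The first claim of the next lemma is a local version of the bound in \cite{DLZ} for harmonic functions with constant gradient norm, which is used there to estimate volume growth.

\begin{lemma}[Bounds for the affine dimension]\label{Ldim}
One has $\dim G\le\lfloor D/2\rfloor$. If $G$ satisfies $CD(d,0)$, then $\dim G<d$. Thus, \eqref{H} implies $\dim G<d$.
\end{lemma}

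\begin{proof}
All odd power sums of the entries of $\xi\in W_R(x)$ vanish. So $\xi\circ\iota=-\xi$ for some involution $\iota$ of the neighbors of $x$. Thus $W_R(x)$ is covered by finitely many subspaces of dimension at most $\frac12\deg x$, and $m:=k_R(x)\le\frac12\deg x$.

Choose $q$ as above for this $m$. Under $CD(d,0)$, we get $m\ge m^2/d$. If $m=d$, then $q$ is a null vector of the non-negative form $\Gamma_2(\cdot)(x)-\frac1d(\Delta\,\cdot)^2(x)$. Hence $\Gamma_2(q,1_x)(x)=\Delta1_x(x)=-\deg x$. The proof of Lemma~\ref{LLap} gives $\Gamma_2(q,1_x)(x)=-m/2$ instead, a contradiction.
\end{proof}

\begin{theorem}[Averaged $CD$ inequality]\label{Tdim}
For every $\eta>0$, there is $\delta_0\in(0,1]$ such that
\[
\Big(\sum_V\rho\,\Delta v\Big)^2\le(\dim G+\eta)\sum_V\rho\,\Gamma_2(v)
\]
for all Lipschitz functions $v$ and all probability measures $\rho>0$ with $\Lip\log\rho\le\delta_0$.
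\end{theorem}

\begin{proof}
By Lemma~\ref{LLap} and scaling, we may assume $\sum\rho\,\Gamma_2(v)=1$. As $\Lip\log\rho\le1$, we have $\sum_x\rho(x)[v]_{x,r}^2\le C_r$. We will write $\Delta v$ as the divergence of a bounded flow plus a term controlled by $\Gamma_2(v)$.

\emph{First, we choose a radius.} Fix $\kappa\in(0,1)$. Let $n_r(x)$ be the Euclidean distance from $\nabla_xv$ to $W_r(x)$. By \eqref{approx} and Markov's inequality, there is $K_r\ge1$, depending only on $D,r,\kappa$, with $\rho(n_r>K_r)\le\kappa^2$. Put $r_0:=R$ and $r_{i+1}:=r_i+1+\lceil DK_{r_i}/\kappa^2\rceil$.

For each $x$, the sequence $k_r(x)$ drops at most $D/2$ times. So there is $i\le D/\kappa^2$ with $\rho(k_{r_i}\ne k_{r_{i+1}})\le\kappa^2$. Put $K:=K_{r_i}$, which is bounded in terms of $D$ and $\kappa$. For the same reason, there is $r$ with $r_i<r<r_{i+1}$ such that
\[
S:=\{k_{r-1}\ne k_{r+1}\}\quad\text{satisfies}\quad\rho(S)\le\kappa^2/K.
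\]
Write $n:=n_r$. Since $n=n_{r_i}$ wherever $k_{r_i}=k_{r_{i+1}}$, we have $\rho(n>K)\le2\kappa^2$. Hence $Z:=\{x:\max_{B_1(x)}n>K\}$ satisfies $\rho(Z)\le C\kappa^2$.

\emph{Next, we consider a vertex $x\notin S$.} For $y\in V$, let $N(y,\cdot)$ be the component of $\nabla_yv$ orthogonal to $W_r(y)$. For $y\in B_1(x)$, we have $k_r(y)\le k_{r-1}(x)=k_{r+1}(x)$, and therefore
\begin{equation}\label{same}
W_r(y)=\nabla_y\cA_{r+1}(x).
\end{equation}
Choose orthonormal $h_1,\dots,h_m\in\cA_{r+1}(x)$ with $m=k_{r+1}(x)$. Let $q$ be as above and $\xi_a:=\Gamma(h_a,v)$. By \eqref{same}, $N(y,\cdot)=\nabla_yv-\sum_a\xi_a(y)\nabla_yh_a$ for $y\in B_1(x)$. Using $\Delta h_a(x)=0$ and \eqref{quad}, we get
\begin{equation}\label{divN}
\frac12\sum_{y\sim x}\big(N(x,y)-N(y,x)\big)=\Delta v(x)-\sum_a\Gamma(h_a,\xi_a)(x)=\Delta v(x)-\Gamma_2(q,v)(x),
\end{equation}
and $\Gamma_2(q,v)(x)^2\le m\,\Gamma_2(v)(x)$. Moreover,
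\begin{equation}\label{kato}
|n(x)-n(y)|\le C[v]_{x,R}\qquad(y\sim x),
\end{equation}
where $C$ does not depend on $r$. To see this, approximate $v$ by $h\in\cA_R(x)$ as in \eqref{approx}. By \eqref{iso}, $|\nabla_x(h-g)|=|\nabla_y(h-g)|$ for all $g\in\cA_{r+1}(x)$. Now minimize over $g$ and use \eqref{same}.

\emph{Finally, we truncate.} Put $\chi:=K/\max\{n,K\}$ and
\[
F(x,y):=\tfrac12\big(\chi(x)N(x,y)-\chi(y)N(y,x)\big),\qquad\Div F(x):=\sum_{y\sim x}F(x,y).
\]
Then $F$ is antisymmetric and $|F|\le K$. For $x\notin S$, \eqref{divN} gives
\[
\Div F(x)=\chi(x)\big(\Delta v-\Gamma_2(q,v)\big)(x)+\frac12\sum_{y\sim x}(\chi(x)-\chi(y))N(y,x).
\]
Here $|\chi(x)-\chi(y)|\,n(y)\le|n(x)-n(y)|$, and $\chi=1$ on $B_1(x)$ if $x\notin Z$. With \eqref{kato} and Lemma~\ref{LLap}, we conclude for all $x\in V$ that
\[
|\Delta v-\Div F|(x)\le\sqrt{\dim G\cdot\Gamma_2(v)(x)}+C[v]_{x,R}1_{S\cup Z}(x)+DK1_S(x).
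\]
By antisymmetry, $|\sum\rho\Div F|=\frac12|\sum_x\sum_{y\sim x}(\rho(x)-\rho(y))F(x,y)|\le DK\delta_0$. The Cauchy-Schwarz inequality now yields
\[
\Big|\sum\rho\,\Delta v\Big|\le\sqrt{\dim G}+C\kappa+DK\delta_0.
\]
It remains to choose first $\kappa$ and then $\delta_0$ small.
\end{proof}

\section{Li-Yau inequalities}\label{SLY}

We now prove \eqref{R1}, \eqref{R2} and \eqref{R3}, in this order. By Lemma~\ref{Ldim}, it suffices to assume $\dim G<d$.

\subsection{Solutions with small gradient}

We use the semigroup interpolation of \cite{BL,M14}. Throughout this subsection, $u_s=P_sf=e^{v_s}$ satisfies $\Lip v_s\le\delta\le1$ for all $s\ge0$. Then $w_s:=\partial_sv_s=e^{-v_s}\Delta e^{v_s}$ satisfies $|w_s|\le2D\delta$, so
\begin{equation}\label{ratio}
u_s(z)\le u_{s'}(z')\exp\big(\delta\dist(z,z')+2D\delta|s-s'|\big).
\end{equation}
Fix $x\in V$ and $t>0$, and write $|z|:=\dist(x,z)$. For $\tau\in[0,t]$, put
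\[
\rho_\tau(z):=\frac{p_\tau(x,z)u_{t-\tau}(z)}{u_t(x)},\qquad
\cE(\tau):=\sum_V\rho_\tau\Gamma_2(v_{t-\tau}),\qquad I(\tau):=\int_0^\tau\cE(\sigma)\,d\sigma.
\]
Each $\rho_\tau$ is a probability measure. We want to absorb the error in \eqref{chain} into $I$. The difficulty is that $\rho_\tau$ is not comparable at neighboring vertices in its tail. There, we go back to an earlier time of the solution.

\begin{lemma}[Propagation of $\Gamma_2$]\label{Lprop}
There is a constant $C_*>0$, depending only on $D$, such that
\[
\Gamma_2(v_{t-\tau})(z)\le e^{C_*\sigma}\cE(\sigma)\qquad\text{whenever }\max\{1,\tau,|z|\}\le\sigma\le t.
\]
\end{lemma}

\begin{proof}
Put $s:=t-\sigma$, $\cE:=\cE(\sigma)$ and $m_j:=(1+j/\sigma)^j$. For $|y|=j$, Lemma~\ref{Lheat}(1) and \eqref{ratio} give $\rho_\sigma(y)\ge e^{-C(\sigma+j)}/m_j$. Hence $\Gamma_2(v_s)(y)\le e^{C(\sigma+j)}m_j\cE$. The sequence $m_j$ increases, and $m_{j+R}\le(1+R)^{j+R}(1+j)^Rm_j$. Summing \eqref{gradw} along a shortest path, we obtain with $a:=w_s(x)$ that
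\[
|w_s(y)-a|\le e^{C(\sigma+j)}\sqrt{m_j\cE}\qquad(|y|=j).
\]
Let $z'\in B_2(z)$ and $0\le r\le\sigma$. Since $|z'|\le3\sigma$, Lemma~\ref{Lheat}(2) with $e^\theta=1+j/\sigma$ gives
\[
\sum_{|y|=j}p_r(z',y)\le e^{D(\sigma+j)}(1+j/\sigma)^{3\sigma-j}\le e^{C(\sigma+j)}/m_j.
\]
We have $u_{s+r}(w_{s+r}-a)=(\Delta-a)u_{s+r}=P_r(u_s(w_s-a))$. With \eqref{ratio}, this yields
\[
|w_{s+r}(z')-a|\le\sqrt\cE\sum_{j\ge0}e^{C(\sigma+j)}m_j^{-1/2}.
\]
For $j\ge e^{2C+2}\sigma$, the summand is at most $e^{C\sigma-j}$. So the sum is at most $e^{C\sigma}$ with a larger $C$. Integrating in $r$ shows that, on $B_2(z)$, the function $v_{t-\tau}-v_s$ differs from a constant by at most $e^{C\sigma}\sqrt\cE$. The claim follows from the bound for $\Gamma_2(v_s)(z)$ and the triangle inequality for $\sqrt{\Gamma_2(\cdot)(z)}$.
\end{proof}

\begin{lemma}[Absorption of the error]\label{Labs}
For $0\le T\le t$, one has
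\[
\int_0^T\sum_z\rho_\tau(z)[v_{t-\tau}]_{z,R}^2\,d\tau\le C\big(I(T)+e^{-T}\big).
\]
\end{lemma}

\begin{proof}
Let $\theta:=C_*+5$ and $A:=De^\theta$. If $\tau\ge1+|z|/A$, then $\rho_\tau(z)\le C\rho_\tau(z')$ for all $z'\in B_R(z)$, by Lemma~\ref{Lheat}(3) and \eqref{ratio}. So these pairs $(z,\tau)$ contribute at most $CI(T)$.

Now let $\tau<1+j/A$. By Lemma~\ref{Lheat}(2) and \eqref{ratio},
\[
\sum_{|z|=j}\rho_\tau(z)\le e^{j+2A\tau-\theta j}\le Ce^{(3-\theta)j}.
\]
Let $|z|=j$. If $j+R+2\le T$, we average Lemma~\ref{Lprop} over $\sigma\in[j+R+1,j+R+2]$ and get $[v_{t-\tau}]^2_{z,R}\le Ce^{C_*j}I(T)$. Otherwise, $[v_{t-\tau}]^2_{z,R}\le C\le Ce^{j-T}$. So the remaining pairs contribute at most $C\sum_j(1+j)e^{-j}(I(T)+e^{-T})$.
\end{proof}

\begin{theorem}[Logarithmic Li-Yau inequality for small gradients]\label{Tsmall}
For every $d>0$, there is $\eps>0$ such that, if $\dim G<d$ and $\Lip\log f\le\eps$, then
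\[
-\Delta\log P_tf\le\frac d{2t}\qquad\text{for all }t>0.
\]
\end{theorem}

\begin{proof}
Let $k:=\lceil d\rceil-1\ge\dim G$, and choose $\eta\in(0,1)$ with $k+\eta\le(1-\eta)^4d$. Take $\delta_0$ from Theorem~\ref{Tdim}, and take $\beta,t_1$ from Lemma~\ref{Lsmall} applied to $\delta_0/2$. By Lemma~\ref{Lsmall}(1), we can make $\delta$ as small as we wish by the choice of $\eps$. Consider
\[
\phi(\tau):=-\sum_V\rho_\tau\Delta v_{t-\tau},\qquad\text{so that}\quad\phi(0)=-\Delta\log u_t(x).
\]
By \eqref{key}, $\phi'(\tau)=2\sum\rho_\tau\Gamma_2^{\log}(u_{t-\tau})$. For small $\delta$, \eqref{chain} and Lemma~\ref{Labs} give
\begin{equation}\label{ode1}
\phi(\tau)\ge\phi(0)+2(1-\eta)I(\tau)-e^{-\tau}.
\end{equation}

Assume also $\delta\le\min\{\delta_0/2,\beta/(4D)\}$, and let $\tau\ge t_1$. Define $\widetilde\rho_\tau$ like $\rho_\tau$, but with $p_\tau(x,z)+e^{-\beta(\tau+|z|)}$ in place of $p_\tau(x,z)$. Then $\Lip\log\widetilde\rho_\tau\le\delta_0$. By \eqref{ratio} and polynomial growth, $\|\widetilde\rho_\tau-\rho_\tau\|_1\le C_\beta e^{-\beta\tau/2}$. We apply Theorem~\ref{Tdim} to the normalization of $\widetilde\rho_\tau$. Since $|\Delta v_s|$ and $\Gamma_2(v_s)$ are bounded by $C$, we get
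\begin{equation}\label{ode2}
\phi(\tau)^2\le(k+\eta)\cE(\tau)+C_\beta e^{-\beta\tau/2}.
\end{equation}

Suppose $\phi(0)>\frac d{2t}$, and put $Y:=(1-\eta)(\phi(0)+2I)>(1-\eta)\frac d{2t}$. There is $t_0$, independent of $\delta$, such that for $t\ge t_0$, \eqref{ode1} and \eqref{ode2} imply $\phi\ge Y$ and $(k+\eta)\cE\ge(1-\eta)Y^2$ on $[\eta t,t]$. On this interval, we thus have $(-1/Y)'\ge2(1-\eta)^2/(k+\eta)$. Integration gives
\[
\frac1{(1-\eta)\phi(0)}\ge\frac1{Y(\eta t)}\ge\frac{2(1-\eta)^3t}{k+\eta}.
\]
So $\phi(0)\le\frac d{2t}$, a contradiction. For $t\le t_0$, the claim follows from $|\Delta v_t|\le D\delta$ once $D\delta\le d/(2t_0)$.
\end{proof}

\subsection{The heat kernel}

\begin{theorem}[Logarithmic Li-Yau inequality for the heat kernel]\label{Tkernel}
For every $d>0$, there are $\eps,t_0>0$ such that, if $\dim G<d$, $t\ge t_0$ and $\dist(x,y)\le\eps t$, then
\[
-\Delta\log p_t(\cdot,y)(x)\le\frac d{2t}.
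\]
\end{theorem}

\begin{proof}
Choose $d'>\lceil d\rceil-1$ and $\eta\in(0,1)$ with $d'<(1-\eta)d$. By Lemma~\ref{Lsmall}(2), there is $\beta\in(0,1]$ such that, for large $t$, Theorem~\ref{Tsmall} applies with $d'$ to
\[
f:=p_{\eta t}(\cdot,y)+e^{-\beta(\eta t+\dist(\cdot,y))}.
\]
We have $0\le P_{(1-\eta)t}f-p_t(\cdot,y)\le e^{-\beta\eta t}$. Let $\eps:=\beta\eta/(4D)$, $z\in B_1(x)$ and $j:=\dist(z,y)\le\eps t+1$. For large $t$, Lemma~\ref{Lheat}(1) gives
\[
p_t(z,y)\ge p_j(z,y)\,p_{t-j}(y,y)\ge e^{-Dj}C^{-1}(1+t)^{-C}\ge e^{-\beta\eta t/2}.
\]
Hence $-\Delta\log p_t(\cdot,y)(x)\le\frac{d'}{2(1-\eta)t}+De^{-\beta\eta t/2}$, which is at most $\frac d{2t}$ for large $t$.
\end{proof}

At larger distances, we will show that the heat kernel grows in time at a definite rate. For this, a rough gradient estimate is enough. It could be deduced from \eqref{DLZ}, but we give a direct proof.

\begin{lemma}[Rough gradient estimate]\label{Lrough}
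For every $\eta>0$, there are $K,t_1\ge1$ such that $u_t=p_t(\cdot,y)$ satisfies
\[
\sum_{z\sim x}|u_t(z)-u_t(x)|\le\eta\,u_t(x)+K\Delta u_t(x)\qquad\text{for all }x,y\in V,\ t\ge t_1.
\]
\end{lemma}

\begin{proof}
Let $a(t)\in[0,D]$ be the supremum of $-\partial_t\log p_t(x,y)$ over all $G\in\GD$ and all $x,y$. Since $P_s$ preserves the inequality $\Delta u+a(t)u\ge0$, the function $a(t)$ decreases to a limit $a$.

Take any sequence of heat kernels $u^n$ on graphs in $\GD$, and of points $(x_n,t_n)$, with $t_n\to\infty$ and $\partial_t\log u^n(x_n,t_n)\to-a$. Such sequences exist. Rescale so that $u^n(x_n,t_n)=1$, and put $a_n:=a(t_n-1)$. For $t\ge t_n-1$, the function $g^n:=\partial_tu^n+a_nu^n$ is a non-negative solution, and $g^n(x_n,t_n)\to0$. Both $g=u^n$ and $g=g^n$ satisfy
\[
g(x_n,t_n)\ge p_s(x_n,z)\,g(z,t_n-s)\qquad(0\le s\le1).
\]
By Lemma~\ref{Lheat}(1), the functions $f_n:=u^n(\cdot,t_n-1)$ are bounded on balls of fixed radius around $x_n$, and $\Delta f_n+a_nf_n\to0$ there. Also $g^n(x_n,\cdot)\to0$ uniformly on $[t_n-1,t_n]$, so $f_n(x_n)\to e^a$.

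Any local limit $f\ge0$ thus satisfies $f(x)=e^a$ and $\Delta f=-af$. This gives $p_t(x,x)\le e^{-at}$ on the limit graph. So $a=0$ by Lemma~\ref{Lheat}(1), and $f=1$ by Theorem~\ref{TGHH}. For $z\sim x_n$, we get $u^n(z,t_n)\ge e^{-a_n}f_n(z)\to1$. Together with $\Delta u^n(x_n,t_n)\to0$, this implies $\sum_{z\sim x_n}|u^n(z,t_n)-1|\to0$.

Write $w:=\Delta u_t(x)/u_t(x)$ and $S:=\sum_{z\sim x}|u_t(z)/u_t(x)-1|$. We have shown that there is $\gamma>0$ such that, for large $t$, $w\le\gamma$ implies $S\le\eta/2$. By positivity of $u$, we always have
\begin{equation}\label{triv}
S\le w+2D.
\end{equation}
So $w\ge\gamma$ implies $S\le Kw$ with $K:=1+2D/\gamma$. It remains to take $t_1$ so large that also $Ka(t_1)\le\eta/2$.
\end{proof}

\begin{lemma}[Growth at large distances]\label{Lfar}
For every $\eps\in(0,1]$, there are $c,t_0>0$ such that $\partial_t\log p_t(x,y)\ge c$ whenever $t\ge t_0$ and $\dist(x,y)\ge\eps t$.
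\end{lemma}

\begin{proof}
Let $\eta:=\eps/(4\sqrt D)$, take $K,t_1$ from Lemma~\ref{Lrough}, and put $c:=\eta/K$. We smooth $g:=\dist(\cdot,y)$ by setting $\varphi:=\frac1T\int_0^TP_sg\,ds$. Then $|\varphi-g|\le DT$. Under $CD(\infty,0)$, one has $\Gamma(P_sg)\le P_s\Gamma(g)$ (cf.\ \cite{LL}), so $\Lip\varphi\le\sqrt D$. Carne's bound $Q^m(x,z)\le2e^{-\dist(x,z)^2/(2m)}$ (cf.\ \cite{Carne}) and polynomial growth give $|Q^mg-g|\le Cm^{2/3}$. Hence $|\Delta\varphi|=|P_Tg-g|/T\le CT^{-1/3}$, and we fix $T$ such that this is at most $\eta$.

Let $u_s:=p_s(\cdot,y)$ and $J_s(z):=\sum_{z'\sim z}(\varphi(z')-\varphi(z))u_s(z')$. Differentiating $P_{t-s}(\varphi u_s)(x)$ in $s$ gives
\[
(\varphi(x)-\varphi(y))\,u_t(x)=-\int_0^tP_{t-s}J_s(x)\,ds.
\]
We always have $|J_s|\le\sqrt D(Du_s+\Delta u_s)$. For $s\ge t_1$, we write $J_s=u_s\Delta\varphi+2\Gamma(\varphi,u_s)$ and get $|J_s|\le\sqrt D(2\eta u_s+K\Delta u_s)$. Note that $P_{t-s}\Delta u_s=\Delta u_t$. So if $\Delta u_t(x)\le c\,u_t(x)$, then
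\[
\dist(x,y)\le2DT+\sqrt D\,\big((D+1)t_1+3\eta t\big).
\]
For large $t$, this is smaller than $\eps t$.
\end{proof}

\subsection{Main theorem}

\begin{defn}[Truncated logarithm]
For $\delta\in(0,1]$, let $\psi_\delta\in C^1(0,\infty)$ be equal to $\log$ on $[e^{-\delta},e^\delta]$ and affine on each of the two remaining intervals.
\end{defn}

The function $\psi_\delta$ is concave, and
\begin{equation}\label{psi}
\psi_\delta(z)\ge\max\{\log z,\ z-1-2\delta|z-1|,\ -2\}.
\end{equation}

\begin{theorem}[$\psi$-Li-Yau inequality]\label{Tmain}
For every $d>0$, there are $\delta,t_0>0$, depending only on $D$ and $d$, with the following property. Let $G\in\GD$ satisfy $\dim G<d$, which holds if $d>\lfloor D/2\rfloor$ or if $G$ satisfies $CD(d,0)$. Then every positive solution $u$ satisfies
\[
-\Delta^{\psi_\delta}u(x,t)\le\frac d{2t}\qquad\text{for all }x\in V,\ t\ge t_0.
\]
Moreover, $-\Delta^{\psi_\delta}u\le\frac d{2t}+\frac{2Dt_0^2}{t^2}$ for all $t>0$.
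\end{theorem}

\begin{proof}
Take $\eps\le1$ from Theorem~\ref{Tkernel} and $c$ from Lemma~\ref{Lfar}. Let $t_0$ be large enough for both, and put $2\delta:=c/(c+2D)$ and $\psi:=\psi_\delta$.

First, let $u_t=p_t(\cdot,y)$. If $\dist(x,y)\le\eps t$, the claim follows from Theorem~\ref{Tkernel} and $\psi\ge\log$. Otherwise $w:=\Delta u_t(x)/u_t(x)\ge c$, and \eqref{psi} and \eqref{triv} give
\[
\Delta^\psi u_t(x)\ge w-2\delta(w+2D)\ge0.
\]

Next, we reduce the general case to the heat kernel by concavity, as in \cite{WZ}. By Lemma~\ref{Lheat}(4), the weights $\mu_y:=p_t(x,y)u_0(y)/u_t(x)$ sum to $1$. For $z\sim x$, Jensen's inequality gives
\[
\psi\Big(\frac{u_t(z)}{u_t(x)}\Big)\ge\sum_y\mu_y\,\psi\Big(\frac{p_t(z,y)}{p_t(x,y)}\Big).
\]
Summing over $z$ proves the claim for $t\ge t_0$. For $t\le t_0$, we use $-\Delta^\psi u\le2D$.
\end{proof}

If we only require that $\psi$ agrees with the logarithm to second order at $1$, then a single function serves for all $d$.

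\begin{corollary}[A fixed function $\psi$]\label{Cfixed}
There is a concave $\psi$ with $\psi'(1)=1=-\psi''(1)$, depending only on $D$, such that
\[
-\Delta^\psi u\le\frac{\dim G+o(1)}{2t}\le\frac{\lfloor D/2\rfloor+o(1)}{2t}\qquad(t\to\infty),
\]
uniformly over all $G\in\GD$, all vertices and all positive solutions.
\end{corollary}

\begin{proof}
Let $\psi_*$ be the function from Theorem~\ref{Tmain} for $d=D$, and let $g:=\psi_*'-1$. Define $\psi$ by $\psi(1)=0$ and $\psi'=1+g/(1+|g|)$. Then $\psi$ is concave and has the required derivatives at $1$. The difference $\psi-\psi_*$ is non-negative, and it is bounded away from $0$ outside each neighborhood of $1$.

Let $d>\dim G$, with $\delta$ from Theorem~\ref{Tmain}, and let $t$ be large. If $u_t(z)/u_t(x)\in[e^{-\delta},e^\delta]$ for all $z\sim x$, then $-\Delta^\psi u\le-\Delta\log u=-\Delta^{\psi_\delta}u\le\frac d{2t}$ at $(x,t)$. Otherwise, $-\Delta^\psi u\le\frac D{2t}-c\le0$ at $(x,t)$, with $c>0$ depending only on $D$ and $\delta$. The bound is uniform since $\dim G$ takes finitely many values.
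\end{proof}

\section{Harnack inequalities}\label{SHarnack}

For Ricci-flat graphs of degree $D$, the Harnack inequality of \cite{M14} reads
\[
\log\frac{u(x,T_1)}{u(y,T_2)}\le0.629\,D\log\frac{T_2}{T_1}+\frac{2\dist(x,y)^2}{T_2-T_1}.
\]
At large scales, we bring the two constants arbitrarily close to $\frac12\lfloor D/2\rfloor$ and $\frac14$, for all graphs in $\GD$. To reach $\frac14$, we move a binomial distribution along a shortest path, instead of passing one edge at a time as in \cite{BHLLMY,M14}.

\begin{theorem}[Harnack inequality]\label{THarnack}
For all $d,\eta>0$, there are $\eps,t_0,K>0$ with the following property. If $\dim G<d$, $t_0\le T_1<T_2$ and $\dist(x,y)\le\eps(T_2-T_1)$, then every positive solution satisfies
\[
\log\frac{u(x,T_1)}{u(y,T_2)}\le\frac d2\log\frac{T_2}{T_1}+\frac{(1+\eta)\dist(x,y)^2+K}{4(T_2-T_1)}.
\]
\end{theorem}

\begin{proof}
Take $\delta,t_0$ from Theorem~\ref{Tmain}. With $v:=\log u$ and $\Theta(a):=e^a-1-\psi_\delta(e^a)\ge0$, that theorem says
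\[
\partial_tv(z)\ge\sum_{z'\sim z}\Theta(v(z')-v(z))-\frac d{2t}.
\]
This settles the case $x=y$. We have $\Theta(a)+\Theta(-a)\ge a^2$ for $|a|\le\delta$, and there is $H$ with $\Theta(a)\ge a^2/H$ for all $a\ge0$.

Fix $\kappa\in(0,1)$ with $\frac{1+\kappa}{1-\kappa}<1+\eta$, and put $\eps:=(1-\kappa)\delta/(2H)$. Choose an increasing $C^1$ bijection $\pi$ of $[0,1]$ with $\pi'\le2$ and $\int_0^1\pi'^2\le1+\kappa$ which is a multiple of $s^2$ near $0$. Then $\int_0^1\pi'^2/\pi<\infty$.

Let $x=x_0\sim\dots\sim x_\ell=y$ be a shortest path. Put $T:=T_2-T_1$, $s:=(t-T_1)/T$, $p:=\pi(s)$ and $c:=\ell\pi'(s)/T\le2\eps$. Define
\[
\Phi(t):=\sum_{i=0}^\ell\binom\ell ip^i(1-p)^{\ell-i}v_t(x_i),\qquad b_i:=\binom{\ell-1}ip^i(1-p)^{\ell-1-i},
\]
and $a_i:=v_t(x_i)-v_t(x_{i+1})$. Then
\[
-\Phi'(t)\le\frac d{2t}+\sum_{i=0}^{\ell-1}b_i\Big[ca_i-\frac{\ell(1-p)}{\ell-i}\Theta(-a_i)-\frac{\ell p}{i+1}\Theta(a_i)\Big].
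\]
The bracket is non-positive for $a_i\le0$, and it is always at most $Hc^2/(4p)$. Suppose that both fractions in it are at least $1-\kappa$. Then it is non-positive for $a_i\ge\delta$, by the choice of $\eps$, and hence at most $c^2/(4(1-\kappa))$. Let $\omega_\ell(p)$ be the sum of the $b_i$ over the remaining $i$. Integration gives
\[
v_{T_1}(x)-v_{T_2}(y)\le\frac d2\log\frac{T_2}{T_1}+\frac{\ell^2}{4T}\Big(\frac{1+\kappa}{1-\kappa}+H\int_0^1\frac{\pi'^2}\pi\,\omega_\ell(\pi)\,ds\Big).
\]
By the law of large numbers, $\omega_\ell(p)\to0$ as $\ell\to\infty$ for $0<p<1$. By dominated convergence, the factor in parentheses is at most $1+\eta$ for all but finitely many $\ell$. These are covered by $K$.
\end{proof}

\section{Examples}\label{SEx}

This section shows that the range of $d$, the restriction to large times and the truncation of the logarithm in Theorem~\ref{Tmain} are all needed.

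\subsection{Lattices and complete graphs}

Abelian Cayley graphs satisfy $CD(n,0)$ for some finite $n$ (cf.\ \cite{M14}; the condition is local).

\begin{example}[The range of $d$]
Let $k=\lfloor D/2\rfloor$, so that $\IZ^k\in\GD$. Its heat kernel is $p_t(0,x)=\prod_ie^{-2t}I_{x_i}(2t)$, with modified Bessel functions $I_j$. The expansion $I_1(s)/I_0(s)=1-\frac1{2s}-\frac1{8s^2}+O(s^{-3})$ gives
\[
-\Delta\log p_t(\cdot,0)(0)=2k\log\frac{I_0(2t)}{I_1(2t)}=\frac k{2t}+\frac k{8t^2}+O(t^{-3}).
\]
For large $t$, the left side equals $-\Delta^{\psi_\delta}p_t(\cdot,0)(0)$. So \eqref{R2} and \eqref{R3} hold on all of $\GD$ if and only if $d>\lfloor D/2\rfloor$. Approximation by discrete tori gives the same for finite graphs.

Since $p_t(0,0)\sim(4\pi t)^{-k/2}$, no $d<k$ is possible in Theorem~\ref{THarnack}. The solutions $\exp(\theta x+(2\cosh\theta-2)t)$ on $\IZ$ with small $\theta$ show that its factor $\frac14$ cannot be lowered.
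\end{example}

\begin{example}[Small times]
On every graph, a function with $f(x)=0$ satisfies
\begin{equation}\label{G2}
4\Gamma_2(f)(x)=\sum_{y\sim x}\sum_{z\sim y}(f(z)-2f(y))^2+2\Big(\sum_{y\sim x}f(y)\Big)^2-\sum_{y\sim x}(\deg x+\deg y)f(y)^2.
\end{equation}
On the complete graph with $N\ge3$ vertices, this equals $3N\sum f^2-2(\sum f)^2\ge(\sum f)^2$. So $CD(4,0)$ holds. Here $p_t(x,x)=\frac1N(1+(N-1)e^{-Nt})$, and at $t=\frac1N\log(N-1)$ we get
\[
-\Delta^{\psi_\delta}p_t(\cdot,x)(x)\ge-\partial_t\log p_t(x,x)=\frac{\log(N-1)}{2t}.
\]
Thus, under $CD(d,0)$, \eqref{R3} does not extend to all $t>0$ for any $\delta$.
\end{example}

\subsection{Failure for the logarithm and the square root}

\begin{theorem}[Counterexample]\label{Tcounter}
There are $D,n<\infty$, a graph with degrees at most $D$ satisfying $CD(n,0)$, a vertex $x$ and a positive solution $u$ such that
\[
-\Delta\log u(x,t)\ge-2\Delta^{\sqrt\cdot}u(x,t)\ge1\qquad\text{for all }t\ge0.
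\]
Moreover, $-t\Delta\log u$ and $-t\Delta^{\sqrt\cdot}u$ are unbounded from above over the positive solutions on finite graphs with degrees at most $D$ satisfying $CD(n,0)$.
\end{theorem}

We take a thick half-line with slightly positive curvature near its end and insert a chain of shortcuts there. The quadratic form $\Gamma_2$ hardly notices them, but they dominate solutions with a large gradient.

Let $L$ be a large integer, $N:=L^4$, $D:=3N+1$ and $J:=\lfloor L/4\rfloor$. For $2L\le m\le\infty$, the graph $G_m$ consists of layers $V_i$, $0\le i\le m$, of sizes
\[
n_i:=N-L\max\{L-i,0\}^2.
\]
Distinct vertices in the same layer or in consecutive layers are adjacent. In addition, we mark one vertex $x_j\in V_{2j}$ for each $0\le j\le J$ and add the edges $x_j\sim x_{j+1}$ for $j<J$. In this subsection, $c$, $C$ and all implied constants are absolute, and $o(\cdot)$ refers to $L\to\infty$.

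\begin{lemma}[Curvature of $G_m$]\label{Lcurv}
For large $L$, there is $n<\infty$ such that all $G_m$ satisfy $CD(n,0)$.
\end{lemma}

\begin{proof}
Let $x\in V_i$. If $L+2\le i\le m-2$, then $B_2(x)$ is a ball in an Abelian Cayley graph. So let $i\le L+1$ or $i\ge m-1$. Let $U$ be the union of the layers $V_{i+a}$ with $|a|\le2$. It contains all neighbors of $x$. Dropping the squares with $z\notin U$ from \eqref{G2} leaves a quadratic form $B\le4\Gamma_2(\cdot)(x)$ on functions on $U\setminus\{x\}$. For fixed $L$, only finitely many such forms occur. So it suffices to show that $B$ is positive definite.

\emph{First, we reduce to functions which are constant on layers.} The off-diagonal entries of $B$ are $O(1)$. Its diagonal entry at $y$ is the number of common neighbors of $x$ and $y$, which is at least $N-o(N)$, plus, if $y\sim x$, the term
\[
4\,\#\{z\in U:z\sim y\}+2-\deg x-\deg y\ge8N-6N-o(N).
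\]
So all diagonal entries lie between $N-o(N)$ and $CN$.

Decompose $f=\xi+g+s$ on $U\setminus\{x\}$. Here $\xi$ has a constant value $\xi_a$ on $V_{i+a}\setminus\{x\}$, the function $g$ lives on unmarked vertices and has mean zero on each layer, and $s$ lives on the at most three marked vertices. We write $|\xi|^2=\sum_a\xi_a^2$. The form $B$ is invariant under permutations of the unmarked vertices of $V_{i+a}\setminus\{x\}$. Hence $B(g,\xi+s)=0$ and $B(g)\ge\frac N2\|g\|_2^2$. Also $B(s)\ge\frac N2\|s\|_2^2$ and $|B(\xi,s)|\le CN|\xi|\|s\|_2$. It is therefore enough to prove $B(\xi)\ge cLN|\xi|^2$.

\emph{Next, we compute $B(\xi)$.} Let $\nu_a:=n_{i+a}$, with $\nu_a=\xi_a=0$ for missing layers. Then $B(\xi)=q(\xi)+O(N)|\xi|^2$, where
\begin{align*}
q(\xi)={}&\nu_{-2}\nu_{-1}(\xi_{-2}-2\xi_{-1})^2+\nu_1\nu_2(\xi_2-2\xi_1)^2+\nu_0(\nu_0+3\nu_{-1}+3\nu_1)\xi_0^2\\
&+\nu_{-1}(\nu_{-1}+3\nu_0-\nu_1-\nu_{-2})\xi_{-1}^2+\nu_1(\nu_1+3\nu_0-\nu_{-1}-\nu_2)\xi_1^2\\
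&-4\nu_0\xi_0(\nu_{-1}\xi_{-1}+\nu_1\xi_1)+4\nu_{-1}\nu_1\xi_{-1}\xi_1.
\end{align*}
For $i=0$ and $i=1$, the form $q/N^2$ converges as $L\to\infty$ to
\begin{align*}
&(\xi_2-2\xi_1)^2+(2\xi_0-\xi_1)^2+2\xi_1^2,\\
&(\xi_2-2\xi_1)^2+2(\xi_{-1}+\xi_1-\xi_0)^2+5\xi_0^2+\xi_{-1}^2,
\end{align*}
respectively. Both are positive definite. The cases $i=m$ and $i=m-1$ are symmetric to these.

For $2\le i\le L+1$, we have $\nu_a=\nu_0+O(L^2)$. Up to coefficients of size $O(NL^2)$, the form $q$ equals
\[
\nu_0^2\big[(\xi_{-2}-2\xi_{-1})^2+(\xi_2-2\xi_1)^2+2(\xi_{-1}+\xi_1-\xi_0)^2+5\xi_0^2\big],
\]
whose kernel is spanned by $\zeta=(-2,-1,0,1,2)$. By the choice of the concave sequence $n_i$,
\[
q(\zeta)=\nu_0(6\nu_0-2\nu_{-1}-2\nu_1-\nu_{-2}-\nu_2)+O(L^4)\ge\nu_0L-O(N)\ge\tfrac12LN.
\]
Writing $\xi=\alpha\zeta+\xi'$ with $\xi'\perp\zeta$, we conclude
\[
q(\xi)\ge cN^2|\xi'|^2-CNL^2|\alpha||\xi'|+\tfrac12LN\alpha^2\ge\tfrac c2N^2|\xi'|^2+\big(\tfrac12LN-O(L^4)\big)\alpha^2.
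\]
As $N=L^4$, this gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcounter}]
Let $\lambda:=2N^2$. On $G_\infty$, there is $f>0$ with $\Delta f=\lambda f$. Indeed, the positive functions $(\lambda-\Delta)^{-1}1_y$ have ratios at most $\lambda+D$ along edges. So we can normalize them at $x_0$ and take a subsequential limit as $y$ tends to infinity.

Put $f_j:=f(x_j)$, and let $\Sigma_i$ be the sum of $f$ over $V_0\cup\dots\cup V_i$. We sum $\lambda f=\Delta f$ over this set. Only outgoing edges contribute, so for $j<J$,
\[
\lambda\Sigma_{2j}\le N\Sigma_{2j+1}+f_{j+1},\qquad\lambda\Sigma_{2j+1}\le(N+1)\Sigma_{2j+2}.
\]
The equation at $x_j$ gives $\sum_{y\sim x_j}f(y)\le(\lambda+D)f_j$, and in particular $f_{j+1}\le(\lambda+D)f_j$. Hence the numbers $\sigma_j:=\Sigma_{2j}/f_j$ satisfy
\[
\sigma_j\le\Big(1+\frac D\lambda\Big)\Big(\frac{N+1}{2N}\sigma_{j+1}+1\Big).
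\]
Since $\Sigma_{2J-1}\le\frac12\Sigma_{2J}$, we also have $\sigma_J\le2(1+\lambda+D)=O(L^8)$. Iterating from $J=\lfloor L/4\rfloor$ downwards gives $\sigma_1,\sigma_2\le2+o(1)$. Therefore
\[
\frac{\Sigma_3}{f_1}\le\frac{N+1}\lambda\,\sigma_2\,(\lambda+D)\le(2+o(1))N.
\]
The neighbors of $x_1$ are $x_2$, the vertices of $V_3$, and at most $2N$ vertices in $V_0\cup V_1\cup V_2$. By the Cauchy-Schwarz inequality,
\[
\sum_{y\sim x_1}\sqrt{\frac{f(y)}{f_1}}\le\sqrt{\lambda+D}+\sqrt{\frac{N\Sigma_3}{f_1}}+\sqrt{2N\sigma_1}\le(2\sqrt2+o(1))N.
\]
On the other hand, $\deg x_1=(3+o(1))N$, and $3-2\sqrt2>\frac16$. So $-\Delta^{\sqrt\cdot}f(x_1)\ge N/10$ for large $L$. As $\log z\le2(\sqrt z-1)$, the solution $u=e^{\lambda t}f$ and Lemma~\ref{Lcurv} prove the first claim.

Let $\Delta_m$ be the Laplacian of $G_m$. For fixed $z$ and $j$, we have $\Delta_m^jf(z)=\lambda^jf(z)$ for large $m$, and always $|\Delta_m^jf(z)|\le(2D)^j(\lambda+D)^jf(z)$. So $e^{t\Delta_m}f\to e^{\lambda t}f$ pointwise as $m\to\infty$, for every $t$. This proves the second claim.
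\end{proof}

\begin{rem}
We do not know whether the function $\psi$ in Corollary~\ref{Cfixed} can be chosen independently of $D$.
\end{rem}

\end{document}
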